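\documentclass[12pt,leqno,letterpaper]{article}

\usepackage{amsmath,amsthm,enumerate,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Fop}{\mathcal F_{\text{op}}}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title{Sharp order relations for quantum skew information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Audenaert, Cai and Hansen ordered the functions $f_p$ representing the Wigner-Yanase-Dyson skew informations by proving that $\frac{1+t}{2}f_p(t)/f_q(t)$ is operator monotone for $0<p\le q\le 1/2$. We show that, for $-1\le p<q\le 1/2$ and $r>0$, the function $\frac{1+t}{2}f_p(t^r)/f_q(t^r)$ is operator monotone if and only if $r\le\min\{1/|p|,\,2/(1-p)\}$. This follows from a majorization theorem for any number of exponents, whose hypothesis is both necessary and sufficient. For two independent exponents we describe the order by a pair of explicit inequalities. We also prove that the Wigner-Yanase metric is the greatest of all the quantum Fisher informations in the two-parameter family of Chen and Luo.
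\end{abstract}

\section{Introduction}

The skew information of Wigner and Yanase \cite{WY} and its extension by Dyson belong to the class of metric adjusted skew informations \cite{Hansen08}, which are indexed by operator monotone functions. Audenaert, Cai and Hansen \cite{ACH} made the index set into a lattice by writing $f\preceq g$ when $\frac{1+t}{2}f(t)/g(t)$ is operator monotone. Their main theorem \cite[Theorem 2.8]{ACH} says that the Wigner-Yanase-Dyson functions
\[
f_p(t)=p(1-p)\frac{(t-1)^2}{(t^p-1)(t^{1-p}-1)}
\]
satisfy $f_p\preceq f_q$ for $0<p\le q\le 1/2$. We strengthen this result in three directions.

First, we place $\preceq$ at $r=1$ in a scale of order relations $\preceq_r$, which become stronger as $r$ grows, and we find the exact point at which the theorem stops being true. For $-1\le p<q\le 1/2$ we have
\[
f_p\preceq_r f_q\quad\Longleftrightarrow\quad r\le\min\Bigl\{\frac{1}{|p|},\frac{2}{1-p}\Bigr\},
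\]
see Theorem~\ref{thm:sharp}. For $p\ge0$ the threshold lies between $2$ and $3$, so the original theorem is never the best possible in its own range.

Secondly, we remove the constraint that there be two exponents with sum one. Theorem~\ref{thm:major} determines all the vectors of exponents for which weak majorization implies the order relation. Theorem~\ref{thm:two} gives a necessary and sufficient condition for two independent exponents, apart from one configuration that we leave open.

Thirdly, we prove in Theorem~\ref{thm:CL} that the Wigner-Yanase information remains optimal in the two-parameter family of Chen and Luo \cite{ChenLuo}.

Operator monotonicity of $f_p$ goes back to Petz and Hasegawa \cite{PH}. More general quotients of products of the functions $t^a-1$ were treated by Szab\'o \cite{Szabo}, Hansen \cite{Hansen09}, and Nagisa and Wada \cite{NW}. The last paper is the closest to ours. It expresses operator monotonicity through the extreme values of an argument on the negative half-axis, and derives an explicit sufficient condition by estimating one quotient $(t^a-1)/(t^b-1)$ at a time. Our inequalities depend on cancellation between different quotients. A different order, defined by positive definiteness, is studied for similar functions in \cite{HKPR,AN}, and majorization of exponents is used in \cite{AN}. That order is invariant under $t\to t^r$, so it has no thresholds of the kind found here.

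\subsection{Notation and definitions}

Let $\Fop$ be the set of positive operator monotone functions on $(0,\infty)$ with $f(1)=1$ and $f(t)=tf(t^{-1})$. By \cite{Hansen06} and \cite[Theorem 2.1]{ACH}, these are exactly the functions
\begin{equation}\label{rep}
f(t)=\frac{1+t}{2}\exp\int_0^1\frac{(\lambda^2-1)(1-t)^2}{(\lambda+t)(1+\lambda t)(1+\lambda)^2}\,h(\lambda)\,d\lambda
\end{equation}
with $h\colon[0,1]\to[0,1]$ measurable. The weight $h=1$ gives $2t/(1+t)$.

Let $\rho$ be a positive definite density matrix with eigenvalues $\lambda_i$, and let $A_{ij}$ be the entries of a self-adjoint matrix $A$ in an eigenbasis of $\rho$. For every $f\in\Fop$ the quantity
\[
K^f_\rho(A)=\sum_{i,j}\frac{(\lambda_i-\lambda_j)^2}{\lambda_jf(\lambda_i/\lambda_j)}\,|A_{ij}|^2
\]
is convex in $\rho$, see \cite{Hansen08,CH}. When $f(0)>0$ the function $f$ is called regular, and $I^f_\rho(A)=\frac12f(0)K^f_\rho(A)$ is its metric adjusted skew information. For regular functions, $f\preceq g$ implies $I^f_\rho(A)\le I^g_\rho(A)$, see \cite{ACH}.

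We use the variable $z$ given by $t=e^{2z}$, and the domains
\[
\Sigma=\{z:|\Im z|<\pi/2\},\qquad \Sigma_+=\{z:\Re z>0,\ 0<\Im z<\pi/2\}.
\]
The upper edge of $\Sigma_+$ consists of the points $x+i\pi/2$ with $x>0$. The maximum principle will be used in the following form \cite[Chapter I]{GM}: a bounded harmonic function on $\Sigma_+$ is non-negative if its lower limit is non-negative at all but finitely many boundary points, infinity included among the possible exceptions.

\subsection{A scale of order relations}

Let $\PP$ be the set of even holomorphic functions $u$ on $\Sigma$ that are real on the real axis and satisfy $u(0)=0$ and $\Im u\ge0$ in $\Sigma_+$. A function given on the real axis is said to belong to $\PP$ if it has such an extension. The next statement is a reformulation of (\ref{rep}) and L\"owner's theorem.

\begin{proposition}\label{prop:strip}
Let $u$ be a real function on the real axis, and set
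\[
\varphi(t)=\frac{1+t}{2}\,e^{-u(z)}\qquad t=e^{2z}.
\]
Then $\varphi\in\Fop$ if and only if $u\in\PP$ and $\Im u\le\pi$ in $\Sigma_+$.
\end{proposition}

\begin{proof}
If $\varphi\in\Fop$, then (\ref{rep}) gives
\[
u(z)=\int_0^1\frac{1-\lambda^2}{\lambda(1+\lambda)^2}\cdot\frac{\zeta-2}{\zeta+\lambda+\lambda^{-1}}\,h(\lambda)\,d\lambda,\qquad\zeta=2\cosh2z.
\]
This is even and holomorphic in $\Sigma$. In $\Sigma_+$ we have $\Im\zeta>0$, so the second fraction has positive imaginary part. Hence $\Im u$ is non-negative, and it is largest for $h=1$. In that case $u=2\log\cosh z$ and $\Im u<\pi$.

Conversely, let $u\in\PP$ with $\Im u\le\pi$ in $\Sigma_+$. Both $u$ and $\log\cosh z$ are real on the two coordinate axes in $\Sigma$, and $\arg\cosh z=\pi/2$ on the upper edge. The maximum principle yields $\Im u\le2\arg\cosh z$ in $\Sigma_+$. For $z=x+iy$ in $\Sigma_+$ we therefore have
\[
|\Im(\log\cosh z-u(z))|\le\arg\cosh z=\arctan(\tanh x\tan y)\le y.
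\]
By symmetry the left side is at most $y$ also for $x\le0$. Since $\log\varphi=z+\log\cosh z-u$, we obtain $0\le\arg\varphi\le2y<\pi$ when $t$ is in the upper half-plane. Thus $\varphi$ is operator monotone. The other two conditions hold because $u$ is even and $u(0)=0$.
\end{proof}

\begin{definition}
For $r>0$ and $f,g\in\Fop$ we write $f\preceq_r g$ if the function
\[
z\to\log\frac{g(e^{2rz})}{f(e^{2rz})}
\]
belongs to $\PP$.
\end{definition}

The set $\PP$ is a convex cone with $\PP\cap(-\PP)=\{0\}$, so each $\preceq_r$ is a partial order. The cone is preserved by the substitutions $z\to\theta z$ with $0<\theta\le1$, so $f\preceq_r g$ implies $f\preceq_s g$ for $0<s\le r$.

The relation $\preceq_1$ coincides with $\preceq$. Indeed, if $u_f$ and $u_g$ correspond to $f$ and $g$ as in Proposition~\ref{prop:strip}, then $u_f-u_g$ corresponds to $\frac{1+t}{2}f/g$, and the bound $\Im(u_f-u_g)\le\pi$ in $\Sigma_+$ is automatic.

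\section{Inequalities for products of hyperbolic sines}

All the functions to be compared can be expressed through
\[
\ell(z)=\log\frac{\sinh z}{z}=\sum_{n=1}^\infty\log\Bigl(1+\frac{z^2}{\pi^2n^2}\Bigr),
\]
which is even and holomorphic outside $\{iy:|y|\ge\pi\}$. The link is the identity
\begin{equation}\label{link}
\frac{t^s-1}{s}=2z\exp\bigl(sz+\ell(sz)\bigr),
\end{equation}
where the left side means $\log t$ if $s=0$. For $x>0$ we put
\[
G(s)=G_x(s)=\Im\,\ell(sz),\qquad z=x+\frac{i\pi}{2},\quad0\le s\le2.
\]
In the right half-plane $\ell(z)=z-\log2z+\log(1-e^{-2z})$, and consequently
\begin{equation}\label{G}
G(s)=\frac{\pi s}{2}-\arg z+\arg(1-e^{-2sz})\qquad0<s\le2,
\end{equation}
with principal arguments. We also need the function
\[
\omega(s)=s\cot\frac{\pi s}{2}\qquad0\le s<2,
\]
where $\omega(0)=2/\pi$.

\begin{lemma}\label{lem:G}
For every $x>0$ the following statements hold.
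\begin{enumerate}[(i)]
\item $G$ is strictly increasing, with $G(0)=0$ and $G(1)<\pi/2<G(2)<\pi$.
\item $G$ is convex in $[0,1]$, and the slope $m(s)=(G(s)-G(1))/(s-1)$ increases in $(1,2]$ from $G'(1)$ to $\pi/2$.
\item $G(a)-G(c)\le\frac{\pi}{2}(a-\min\{c,1\})_+$ for $a,c\in[0,2]$.
\item The quotient $-G'(s)/\omega'(s)$, extended continuously to $s=0$, is positive and decreasing in $[0,2)$.
\end{enumerate}
Moreover, for $0\le s<2$,
\begin{equation}\label{limits}
\lim_{x\to\infty}G_x(s)=\frac{\pi s}{2}\qquad\text{and}\qquad\lim_{x\to0}\frac{G_x(s)}{x}=\omega(0)-\omega(s).
\end{equation}
\end{lemma}

Parts (i) and (iii) are essentially in \cite[Proposition 2.5]{NW}. The convexity in $[0,1]$ is the central step in \cite{ACH}, and we give a shorter proof of it. The new ingredients are the assertion about $m$ and part (iv).

\begin{proof}
Write $z^2=\pi^2(w-1/4)$ with $w=x^2/\pi^2+ix/\pi$. Termwise differentiation of the series for $\ell$ gives
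\begin{equation}\label{Gprime}
G'(s)=\Im(z\coth sz)=\frac{2sx}{\pi}\sum_{n=1}^\infty\frac{n^2}{|n^2-s^2/4+s^2w|^2}>0
\end{equation}
for $0<s\le2$. By (\ref{G}) we have $G(1)=\pi/2-\arg z$ and $G(2)=\pi-\arg z$. This proves (i).

A second differentiation gives the identity
\[
G''(s)=-\Im\frac{z^2}{\sinh^2sz}=-\frac{1}{s^2}\,\Im e^{-2\ell(sz)}=\frac{|e^{-2\ell(sz)}|}{s^2}\,\sin2G(s).
\]
In view of (i), there is an $s_0\in(1,2)$ such that $G$ is convex in $[0,s_0]$ and concave in $[s_0,2]$. The function
\[
D(s)=(s-1)G'(s)-G(s)+G(1)
\]
has derivative $(s-1)G''(s)$, so in $[1,2]$ it first increases and then decreases. Its values at the endpoints are
\[
D(1)=0\qquad\text{and}\qquad D(2)=\frac{\pi}{2}\coth2x-\frac{\pi}{2}>0.
\]
Hence $m'(s)=D(s)/(s-1)^2\ge0$ in $(1,2]$. Since $m(2)=\pi/2$, we have (ii).

It follows from (ii) that $G'\le\pi/2$ in $[0,1]$ and $m\le\pi/2$ in $(1,2]$. These bounds give (iii) for $c\le1$, and the case $c>1$ follows from $G(c)\ge G(1)$.

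The partial fraction expansion of the cotangent gives
\[
-\omega'(s)=\frac{2s}{\pi}\sum_{n=1}^\infty\frac{n^2}{(n^2-s^2/4)^2}.
\]
Let $\mu_n(s)$ be the probability weights proportional to the terms of this series. By (\ref{Gprime}),
\begin{equation}\label{average}
-\frac{G'(s)}{\omega'(s)}=x\sum_{n=1}^\infty\mu_n(s)\phi_n(s),\qquad\phi_n(s)=\Bigl|1+\frac{s^2w}{n^2-s^2/4}\Bigr|^{-2}.
\end{equation}
Since $\Re w>0$, the number $\phi_n(s)\in(0,1]$ decreases with $s$ and increases with $n$. For $s<s'$ the ratio $\mu_n(s')/\mu_n(s)$ is proportional to $(n^2-s^2/4)^2/(n^2-s'^2/4)^2$, which decreases with $n$. Chebyshev's inequality for oppositely ordered sequences, taken with the weights $\mu_n(s)$, now gives the second of the inequalities
\[
\sum_n\mu_n(s')\phi_n(s')\le\sum_n\mu_n(s')\phi_n(s)\le\sum_n\mu_n(s)\phi_n(s).
\]
This proves (iv). The first limit in (\ref{limits}) is read from (\ref{G}). The second follows by integrating $G'/x$ and using dominated convergence in (\ref{average}), because $\phi_n\to1$ as $x\to0$.
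\end{proof}

Let $u$ be a real linear combination of functions $\ell(sz)$ with $0\le s\le2$. Each point $sz$ with $z\in\Sigma_+$ has the form $s'(x+i\pi/2)$ with $0\le s'\le2$, so $\Im u$ is bounded in $\Sigma_+$ by (i). It vanishes on the lower and left edges and is continuous up to the upper edge. By the maximum principle, \emph{a bound $\Im u\ge0$, or $\Im u\le C$ with $C\ge0$, holds in $\Sigma_+$ if and only if it holds on the upper edge.} We use this below without further comment.

For vectors $\mathbf a,\mathbf c\in[0,\infty)^n$ we set
\[
u_{\mathbf a,\mathbf c}(z)=\sum_{j=1}^n\bigl(\ell(a_jz)-\ell(c_jz)\bigr).
\]
We write $\mathbf c\prec_w\mathbf a$ if, for each $k$, the sum of the $k$ largest entries of $\mathbf c$ is at most the corresponding sum for $\mathbf a$. In that case $\sum\Phi(c_j)\le\sum\Phi(a_j)$ for every increasing convex function $\Phi$, see \cite[Chapter 4]{MOA}.

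\begin{theorem}\label{thm:major}
For $\mathbf a\in[0,\infty)^n$ the following conditions are equivalent.
\begin{enumerate}[(i)]
\item $u_{\mathbf a,\mathbf c}\in\PP$ for every $\mathbf c\in[0,\infty)^n$ with $\mathbf c\prec_w\mathbf a$.
\item No entry of $\mathbf a$ exceeds $2$, and the entries exceeding $1$ are all equal.
\end{enumerate}
When they hold and $\mathbf c\prec_w\mathbf a$, we also have
\begin{equation}\label{upper}
\Im u_{\mathbf a,\mathbf c}\le\frac{\pi}{2}\sum_{j=1}^n(a_j-\min\{c_j,1\})_+\qquad\text{in }\Sigma_+.
\end{equation}
\end{theorem}

\begin{proof}
Assume (ii), let $b=\max_ja_j$ and fix $x>0$. We use a device familiar from inequalities for half convex functions. Define $\Phi$ on $[0,b]$ by keeping $G$ in $[0,1]$ and, if $b>1$, replacing $G$ in $[1,b]$ by its chord. The chord has slope $m(b)\ge G'(1)$, so $\Phi$ is convex and increasing. Since $m$ is increasing, $G\le\Phi$ in $[0,b]$. Every $a_j$ lies in $[0,1]\cup\{b\}$, where the two functions agree. For $\mathbf c\prec_w\mathbf a$ all $c_j$ lie in $[0,b]$, and therefore
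\[
\sum_jG(c_j)\le\sum_j\Phi(c_j)\le\sum_j\Phi(a_j)=\sum_jG(a_j).
\]
This proves (i), and (\ref{upper}) follows from Lemma~\ref{lem:G}\,(iii).

Assume (i) and take $\mathbf c=0$. The entire function $\exp u_{\mathbf a,0}$ then has no zero in $\Sigma$. It vanishes at $i\pi/a_j$ whenever $a_j>0$, so all $a_j\le2$.

Next, suppose that $1<a<c\le d<b\le2$ and $a+b=c+d$. We have $\arg(1-e^{-2sz})=e^{-2sx}\sin\pi s+O(e^{-4sx})$ as $x\to\infty$, so (\ref{G}) gives
\begin{equation}\label{failure}
G(a)+G(b)-G(c)-G(d)=e^{-2ax}\bigl(\sin\pi a+o(1)\bigr)<0
\end{equation}
for large $x$. If $\mathbf a$ had two different entries greater than $1$, we could replace both by their mean to obtain a vector $\mathbf c\prec_w\mathbf a$, and (\ref{failure}) would contradict (i).
\end{proof}

For two exponents we can go beyond majorization. Consider the functions
\begin{equation}\label{Fab}
F_{a,b}(t)=ab\,t^{(a+b-1)/2}\frac{(t-1)^2}{(t^a-1)(t^b-1)}=\exp\bigl(z+2\ell(z)-\ell(az)-\ell(bz)\bigr).
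\end{equation}
They belong to $\Fop$ when $a,b\in[0,2]$ and $1\le a+b\le3$. To see this, note that $\log\cosh z=\ell(2z)-\ell(z)$. The function attached to $F_{a,b}$ in Proposition~\ref{prop:strip} thus has imaginary part $\pi/2+G(a)+G(b)-2G(1)$ on the upper edge. This lies in $[0,\pi]$, because Lemma~\ref{lem:G}\,(iii) gives
\[
-\frac{\pi}{2}(1-s)_+\le G(s)-G(1)\le\frac{\pi}{2}(s-1)_+.
\]
The family contains $f_p=F_{|p|,1-p}$ for $-1\le p\le1/2$, as well as the geometric mean $F_{1,1}$.

\begin{theorem}\label{thm:two}
Let $0\le a\le b<2$ and $0\le c\le d<2$, and assume that $a\le\max\{1,c\}$. Then $u_{(a,b),(c,d)}\in\PP$ if and only if
\begin{equation}\label{two}
a+b\ge c+d\qquad\text{and}\qquad\omega(a)+\omega(b)\le\omega(c)+\omega(d).
\end{equation}
In particular, if $a+b$ and $c+d$ lie in $[1,3]$, then $F_{a,b}\preceq F_{c,d}$ is equivalent to (\ref{two}).
\end{theorem}

\begin{proof}
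We must decide when $G(a)+G(b)\ge G(c)+G(d)$ for all $x>0$. The two limits in (\ref{limits}) show that (\ref{two}) is necessary. Assume now that (\ref{two}) holds.

If $a<c$, then $a\le1$ and $b>d$. Thus $(c,d)\prec_w(a,b)$ and Theorem~\ref{thm:major} applies. If $c\le a$ and $d\le b$, it is enough that $G$ is increasing. There remains the case $c\le a\le b<d$. Let $\kappa>0$ be the value of $-G'/\omega'$ at $a$. By Lemma~\ref{lem:G}\,(iv) we have $G'\ge-\kappa\omega'$ in $[c,a]$ and $G'\le-\kappa\omega'$ in $[b,d]$. Hence
\[
\int_c^aG'(s)\,ds-\int_b^dG'(s)\,ds\ge\kappa\bigl(\omega(c)-\omega(a)-\omega(b)+\omega(d)\bigr)\ge0,
\]
which is the required inequality.
\end{proof}

The theorem of \cite{ACH} is the case $a+b=c+d=1$. A criterion made of two limiting conditions is reminiscent of the pointwise comparison of Stolarsky means \cite{LS,Pales}. It detects relations that majorization does not. For instance, $F_{3/4,3/4}\preceq F_{0,1}=(t-1)/\log t$ because $\frac34(\sqrt2-1)<1/\pi$, although $(0,1)$ is not weakly majorized by $(3/4,3/4)$.

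The assumption on $a$ cannot be dropped. Since $\omega$ is concave, the exponents in (\ref{failure}) satisfy (\ref{two}) when $b<2$. We have no explicit criterion for the configuration $1<a<c\le d<b$ with $a+b>c+d$.

\subsection{Optimality among the two-parameter informations}

For non-zero real numbers $\alpha,\beta$ and $\gamma=1-\alpha-\beta$, the generalized Wigner-Yanase-Dyson information of \cite{ChenLuo} is
\[
I_\rho(\alpha,\beta,A)=-\frac12\Tr[\rho^\alpha,A][\rho^\beta,A]\rho^\gamma.
\]
A calculation in an eigenbasis of $\rho$ shows that it equals $\frac{\alpha\beta}{2}K_\rho^f(A)$, where $f$ is the function
\[
f_{\alpha,\beta}(t)=\frac{2\alpha\beta(t-1)^2}{(t^\alpha-1)(t^\beta-1)(t^\gamma+1)}.
\]
For $\gamma=0$ we recover $f_\alpha$. Let $\Delta$ denote the open triangle
\[
\Delta=\bigl\{(\alpha,\beta):0<\gamma<\min\{\alpha,\beta\}\bigr\}.
\]

\begin{theorem}\label{thm:CL}
Whenever $f_{\alpha,\beta}\in\Fop$, we have $f_{\alpha,\beta}\preceq f_{1/2}$. For $0<\alpha,\beta\le1$ the following conditions are equivalent.
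\begin{enumerate}[(i)]
\item $f_{\alpha,\beta}\in\Fop$.
\item $I_\rho(\alpha,\beta,A)$ is convex in $\rho$ for every self-adjoint $A$ of any order.
\item $(\alpha,\beta)\notin\Delta$.
\end{enumerate}
\end{theorem}

The new assertion is the order relation. The equivalences show how large its scope is. Conditions for convexity were given by Cai and Luo \cite{CL}, and further cases of (i) follow from \cite[Theorem 1.1]{NW}, but we include a full proof.

\begin{proof}
Suppose first that $(\alpha,\beta)\in\Delta$. As $t\to0$ we have $f_{\alpha,\beta}(t)=2\alpha\beta(1-t^\gamma+o(t^\gamma))$, so $f_{\alpha,\beta}$ is not increasing. Take $\rho=\operatorname{diag}(s,1-s)$, and let $A$ have zeros on the diagonal and ones off it. Then $I_\rho(\alpha,\beta,A)=\frac12(1+s^\gamma+o(s^\gamma))$ as $s\to0$, while the value at $s=1/2$ is zero. This is incompatible with convexity. Thus both (i) and (ii) fail in $\Delta$.

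Let $a\le b$ be the numbers $|\alpha|$ and $|\beta|$, and let $k=|\gamma|$. By (\ref{link}),
\[
v(z)=\log\frac{f_{1/2}(t)}{f_{\alpha,\beta}(t)}=\ell(az)+\ell(bz)+\ell(2kz)-2\ell(z/2)-\ell(kz).
\]
We claim that $v\in\PP$ if $b\le2$, $k\le1$ and $(\alpha,\beta)\notin\Delta$.

If $a+b\ge1$, choose non-negative $a'\le a$ and $b'\le b$ with $a'+b'=1$. Then
\[
G(a)+G(b)\ge G(a')+G(b')\ge2G(1/2)
\]
and $G(2k)\ge G(k)$, which proves the claim in this case.

If $a+b<1$, then $\gamma>0$, and we have $k\ge a$. For positive $\alpha$ and $\beta$ this is the condition $(\alpha,\beta)\notin\Delta$. If for example $\alpha<0$, it follows from $\gamma\ge1+|\alpha|-|\beta|>2|\alpha|$. Combining $k\ge a$ with $a+b+k\ge1$, we obtain $b+2k\ge1$ and $b+k\ge1/2$. Hence
\[
\max\{b,2k\}\ge\max\{\tfrac12,k\},\qquad b+2k\ge\max\{1,\tfrac12+k\},\qquad a+b+2k\ge1+k.
\]
These inequalities show that $(\frac12,\frac12,k)\prec_w(a,b,2k)$. Only the entry $2k$ can exceed $1$, so the claim follows from Theorem~\ref{thm:major}.

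Now let $f_{\alpha,\beta}\in\Fop$. We have seen that $(\alpha,\beta)\notin\Delta$. By Proposition~\ref{prop:strip} the function
\[
e^{u(z)}=\frac{1+t}{2f_{\alpha,\beta}(t)}=\frac{\cosh z\,\sinh az\,\sinh bz\,\cosh kz}{ab\,\sinh^2z}
\]
has no zero in $\Sigma$, and this forces $b\le2$ and $k\le1$. The claim gives $f_{\alpha,\beta}\preceq f_{1/2}$.

Finally, assume that $0<\alpha,\beta\le1$ and that (iii) holds. Then $k\le1$, so $v\in\PP$. The function $u$ above is the sum of $v$ and the function attached to $f_{1/2}$ in Proposition~\ref{prop:strip}, so $u\in\PP$. On the upper edge, Lemma~\ref{lem:G} gives
\[
\Im u=\frac{\pi}{2}+\bigl(G(a)+G(b)-2G(1)\bigr)+\bigl(G(2k)-G(k)\bigr)\le\frac{\pi}{2}+\frac{\pi k}{2}\le\pi.
\]
This proves (i), and (ii) follows from the convexity of $K^f_\rho(A)$.
\end{proof}

\subsection{The sharp form of the Wigner-Yanase optimality}

We return to the functions $f_p$ with $-1\le p\le2$. Since $f_p=f_{1-p}$, it suffices to consider $p\le1/2$. Set
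\[
r(p)=\min\Bigl\{\frac{1}{|p|},\frac{2}{1-p}\Bigr\}=
\begin{cases}
2/(1-p),&-1\le p\le1/3,\\[1ex]
1/p,&1/3\le p<1/2.
\end{cases}
\]

\begin{theorem}\label{thm:sharp}
For $-1\le p<q\le1/2$ and $r>0$ the following conditions are equivalent.
\begin{enumerate}[(i)]
\item The function $\displaystyle\frac{1+t}{2}\,\frac{f_p(t^r)}{f_q(t^r)}$ is operator monotone.
\item $f_p\preceq_r f_q$.
\item $r\le r(p)$.
\end{enumerate}
If $p\ge0$ and these conditions hold, then even
\[
\frac{1+t}{2}\left(\frac{f_p(t^r)}{f_q(t^r)}\right)^2
\]
is operator monotone. For $0\le p\le1/3$ and $r=r(p)$, the power $2$ cannot be increased.
\end{theorem}

\begin{proof}
Put
\[
a=r|p|,\qquad b=r(1-p),\qquad c=r|q|,\qquad d=r(1-q).
\]
By (\ref{Fab}), the logarithm of $f_q(t^r)/f_p(t^r)$ is $u=u_{(a,b),(c,d)}$. We have $a\le b$ and $c\le d<b$, and also
\[
a+b=r\max\{1,1-2p\}\ge r\max\{1,1-2q\}=c+d.
\]
Thus $(c,d)\prec_w(a,b)$. Condition (iii) says that $a\le1$ and $b\le2$.

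Proposition~\ref{prop:strip} shows that (i) implies (ii).

Assume (ii). The meromorphic function $e^u$ has a zero at $i\pi/b$, which is not cancelled because $c,d<b$. This point must lie outside $\Sigma$, so $b\le2$. If $p\le1/3$, it follows that $a\le b/2\le1$. If $p>1/3$, then $a<c\le d<b$ and $a+b=c+d$, so $a>1$ is excluded by (\ref{failure}). This proves (iii).

Assume (iii). By Theorem~\ref{thm:major} we have $u\in\PP$ and $\Im u\le\pi M/2$ in $\Sigma_+$, where
\[
M=(a-c)_++b-\min\{d,1\}.
\]
If $d\ge1$, then $M\le(a-c)_++1\le2$. If $d<1$, then $b-d=r(q-p)\le a+c$, and so $M\le2\max\{a,c\}\le2$. Proposition~\ref{prop:strip} now gives (i).

For $p\ge0$ we have $a<c$, and the estimate improves to $M\le1$. This is clear if $d\ge1$, and for $d<1$ we have $M=b-d=c-a<1$. Hence Proposition~\ref{prop:strip} applies to $2u$.

If $0\le p\le1/3$ and $r=r(p)$, then $b=2$ and $a,c,d<2$. As $x\to0$ we have $G_x(2)=\pi-\arg z\to\pi/2$, while the other three terms tend to zero by (\ref{limits}). The supremum of $\Im u$ in $\Sigma_+$ is therefore $\pi/2$, and $\theta u$ violates the bound in Proposition~\ref{prop:strip} for every $\theta>2$.
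\end{proof}

We compare this with \cite[Theorem 1.1]{NW}. For $p>0$ the function in (i) is a constant multiple of
\[
\frac{(t^2-1)(t^c-1)(t^d-1)}{(t-1)(t^a-1)(t^b-1)}.
\]
For a quotient of this form, the condition of Nagisa and Wada requires every exponent left in the denominator to be at most $1$. It does apply at the endpoint $b=2$, where two factors cancel. It fails for $1<b<2$, and in particular at the threshold $r=1/p$ for $1/3<p<1/2$.

The infimum of $r(p)$ over $0<p<1/2$ is $2$. Hence the Wigner-Yanase information is the greatest Wigner-Yanase-Dyson information with respect to $\preceq_r$ exactly when $r\le2$. Moreover, $r(p)$ takes every value in $[1,3]$, so the corresponding order relations are all different.

The case $r=2$ produces a new family of skew informations. Since $f_{1/2}(t^2)=(1+t)^2/4$, Theorem~\ref{thm:sharp} shows that the functions
\[
g_p(t)=\frac{2f_p(t^2)}{1+t}=2p(1-p)\frac{(t-1)^2(t+1)}{(t^{2p}-1)(t^{2-2p}-1)}\qquad0<p\le\frac12
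\]
belong to $\Fop$ and satisfy $g_p\preceq g_q$ for $p\le q$. They are regular, and they run from the Kubo-Mori function $(t-1)/\log t$, in the limit $p\to0$, to the top element $g_{1/2}(t)=(1+t)/2$ of the lattice. The associated metric adjusted skew informations
\[
I_\rho^{g_p}(A)=\frac12\sum_{i,j}\frac{(\lambda_i^{2p}-\lambda_j^{2p})(\lambda_i^{2-2p}-\lambda_j^{2-2p})}{\lambda_i+\lambda_j}\,|A_{ij}|^2
\]
are therefore convex in $\rho$ and increase to the SLD-information. The Wigner-Yanase-Dyson chain is the image of this chain under the order preserving map that sends $g$ to $\frac12(1+\sqrt t)\,g(\sqrt t)$, and the Wigner-Yanase information is the image of the SLD-information.

\end{document}
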